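\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\congest}{\mathcal{CONGEST}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ins}{\textsc{Insert}}
\newcommand{\Del}{\textsc{Delete}}
\newcommand{\Set}{\textsc{Setup}}
\newcommand{\Pub}{\textsc{Publish}}
\newcommand{\Ask}{\textsc{Ask}}

\begin{document}

\title{Dynamic Representations of Arbitrary Distributed Networks:\\
Matching and Coloring with Polylogarithmically Many Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaplan and Solomon used low outdegree orientations to represent a dynamic distributed network of arboricity $\alpha$, and maintained matchings on top of this representation. The number of messages per update in such algorithms grows at least linearly with $\alpha$. For general $m$-edge networks, the best bounds known to us are $\tilde O(\sqrt m)$ messages for maximal matching and $(\Delta+1)$-coloring against an adaptive adversary, and polynomially many messages for any matching approximation better than $2$.

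We give a representation whose cost does not depend on the density of the network. It lets a processor change its label, or evaluate an aggregate of the labels of all its neighbors, with $O(\log^4 n)$ messages. It is maintained under edge insertions and abrupt edge deletions with $O(\log^8 n)$ expected amortized messages and rounds in the $\congest$ model.

Using it, we maintain a maximal matching and a $(\deg+1)$-coloring of an arbitrary network within the same bounds. For every fixed $\eps>0$ we also maintain a \emph{$(1+\eps)$-approximate maximum matching} with $O(\log^8 n)$ expected amortized messages and rounds. The algorithms never err. Their outputs do not depend on their random bits, so the bounds hold against an adversary that adapts to the outputs.
\end{abstract}

\section{Introduction}

\subsection{Messages as a quality measure}

When one link of a network appears or disappears, a matching or a coloring can usually be repaired in a constant number of rounds. The endpoints simply consult all their neighbors. This is fast, but it may take $\Omega(n)$ messages to repair a single edge. A line of work has therefore tried to reduce the number of messages per update \cite{PS16,AOSS18,KS18,ALS22}. Its benchmark has been the update time of the best centralized algorithm, which the distributed algorithm tries to match while keeping the number of rounds small \cite{ALS22}. We show that for matching and coloring one can go far below the best known centralized update times.

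\subsection{The dynamic distributed setting}\label{sec:model}

We work in the local wakeup model \cite{PPS16,PS16,CHK16,KS18}. There are $n$ processors with distinct identifiers of $O(\log n)$ bits, and they know $n$. The network $G$ starts with no edges and undergoes a sequence of edge insertions and deletions, of length polynomial in $n$. An update wakes its two endpoints, and any other processor acts only when it receives a message. Communication is synchronous, and a message holds one \emph{word} of $O(\log n)$ bits. Each update is processed completely before the next one occurs. Deletions are \emph{abrupt}: nothing can be sent over a deleted edge. As usual in the $\congest$ model, local computation and memory are not charged.

The \emph{amortized message complexity} is the total number of messages divided by the number of updates. The \emph{amortized update time} is defined in the same way for rounds. An \emph{oblivious} adversary fixes the updates in advance. An \emph{adaptive} adversary sees the maintained solution after each update and may choose the next update accordingly. It does not see the messages or the internal states of the processors.

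\subsection{Representations via edge orientations, and their limit}

Brodal and Fagerberg \cite{BF99} represent a dynamic graph of arboricity $\alpha$ by an orientation of outdegree $O(\alpha)$. Kaplan and Solomon \cite{KS18} brought this representation to distributed networks. They maintain a maximal matching with $O(\alpha+\log n)$ amortized messages and $O(\alpha)$ local memory, or with $O(\alpha+\sqrt{\alpha\log n})$ amortized messages by means of their flipping game. They also isolated the task that underlies these algorithms. Each vertex holds a value that may change, and a query at a vertex asks for a function of the values of its neighbors.

The dependence of orientation algorithms on $n$ has recently been reduced to iterated logarithms \cite{HW26,DENS26}. The dependence on $\alpha$ is inherent to the method, since some vertex has outdegree $\Omega(\alpha)$ in every orientation. In a general network $\alpha$ may be $\Theta(\sqrt m)$. Accordingly, the deterministic algorithms of Antaki, Liu and Solomon \cite{ALS22} for maximal matching and $(\Delta+1)$-coloring use $\tilde O(\sqrt m)$ messages. Much smaller bounds are known for maximal matching against an oblivious adversary \cite{Sol16}. They rely on the adversary not knowing which edges are matched.

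\begin{question}\label{q1}
Can an arbitrary dynamic network be represented so that updates and neighborhood queries take polylogarithmically many messages? In particular, can a maximal matching or a $(\Delta+1)$-coloring be maintained at this cost against an adaptive adversary?
\end{question}

\noindent{\bf Our contribution.~}
We answer Question~\ref{q1} positively for every query that aggregates over the neighbors, such as a sum, a minimum, or a search for a neighbor with a given property (Theorem~\ref{thm:rep}). The two applications follow, with $O(\log^8 n)$ expected amortized messages and rounds (Theorem~\ref{thm:basic}). In the centralized setting, such queries require polynomial time under the online matrix-vector conjecture \cite{HKNS15}.

We partition the edges into connected \emph{clusters} of small diameter, so that each vertex lies in $O(\log n)$ clusters. Each cluster has a \emph{leader} that knows its edges and the labels of its vertices. A query is answered by visiting the leaders. Three obstacles have to be overcome.

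First, the usual way to dynamize a static decomposition rebuilds it on a schedule driven by a global update counter. No such counter exists in the local wakeup model. We replace it by a rule that depends only on the sizes of connected components (Section~\ref{sec:ranks}).

Second, an adversary can cut a leader off with a few deletions, after which all its knowledge has to be collected again. We therefore choose leaders at random, and arrange that neither the partition nor any answer depends on this choice (Section~\ref{sec:leaders}).

Third, the endpoints of a deleted edge start working at the same time, and they cannot tell whether they are still connected. We show that they can simulate a sequential execution with constant overhead (Section~\ref{sec:abrupt}).

\subsection{Beyond maximal matching}

A maximal matching is only a $2$-approximate maximum matching. In networks of arboricity $\alpha$, a $(1+\eps)$-approximation can be maintained with $(\alpha/\eps)^{O(1/\eps)}+O(\log n)$ amortized messages \cite{PS16,KS18}. In general networks, a $3/2$-approximation can be maintained with $\tilde O(\sqrt m)$ messages \cite{ALS22}. The centralized problem of maintaining a $(1+\eps)$-approximation in polylogarithmic time is a central open question, and the best algorithms for it depend on the density of ordered Ruzsa--Szemer\'edi graphs \cite{BG24,AKK25}.

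\begin{question}\label{q2}
Can a near-maximum matching of an arbitrary dynamic network be maintained with polylogarithmically many messages per update?
\end{question}

\noindent{\bf Our contribution.~}
We answer Question~\ref{q2} positively as well. For every fixed $\eps>0$, a matching of at least $1-\eps$ times the maximum size can be maintained with $O(\log^8 n)$ expected amortized messages and rounds, against an adaptive adversary (Theorem~\ref{thm:main}). The network need not be bipartite. We are not aware of an earlier subpolynomial bound for any constant ratio below $2$, even against an oblivious adversary.

These gains have a price. Our algorithms are Las Vegas, whereas those of \cite{KS18,ALS22} are deterministic, and they use more rounds. A leader stores its entire cluster, so we give up the low local memory of \cite{KS18}. We do not obtain a polylogarithmic bound for maximal independent set. Appendix~\ref{app} credits the earlier ideas that we use and discusses these open points.

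\section{A Representation for Arbitrary Networks}

Throughout, $t$ is the number of updates, and
\[
\ell=\lceil 2\log_2 n\rceil,\qquad \phi=\frac{1}{6\ell^2},\qquad R=24\ell^3+2 .
\]
The \emph{size} of a subgraph is its number of edges, and its diameter is measured along its own edges. Section~\ref{sec:ranks} describes the clusters in centralized terms. Sections~\ref{sec:leaders} and~\ref{sec:abrupt} give the distributed implementation.

\subsection{Ranks and clusters}\label{sec:ranks}

Every edge has a \emph{rank} in $\{0,\dots,\ell\}$. During an update, an edge may temporarily be \emph{pending}, with no rank. A \emph{cluster} is a connected component of the subgraph formed by the edges of one rank. Thus a vertex lies in at most $\ell+1$ clusters. We maintain the invariant that every cluster has diameter at most $R$. The tool for restoring it is standard ball growing.

\begin{lemma}\label{lem:ball}
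Let $Q$ be a connected graph of size $s\le n^2$ and diameter greater than $R$. Then $Q$ has a vertex set $B$ that spans $e(B)\le s/2$ edges, such that the number of edges leaving $B$ is between $1$ and $\phi\, e(B)$.
\end{lemma}
\begin{proof}
Take two vertices at distance greater than $R$. Around each of them grow a ball, starting at radius $1$, until the number of edges leaving it is at most $\phi$ times the number it spans. Each step of growth multiplies the number of spanned edges by more than $1+\phi$. Since $(1+\phi)^{2\ell/\phi}\ge e^{\ell}>n^2$, both radii are at most $1+2\ell/\phi=R/2$. Hence the balls are disjoint, and one of them spans at most $s/2$ edges. Some edge leaves it because $Q$ is connected.
\end{proof}

To \emph{refine} a set $X$ of edges of equal rank, we repeat the following step while some component of $X$ has diameter greater than $R$. We apply Lemma~\ref{lem:ball} to that component, remove from $X$ the edges leaving $B$, and make them pending. The components that remain are the \emph{parts} of $X$. All choices are made by a fixed rule based on identifiers. Updates are handled by two procedures.

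\medskip
\noindent $\Ins(e)$:
\begin{enumerate}\itemsep0pt
\item Give $e$ rank $i=0$, and let $X$ be the rank-$0$ component containing $e$.
\item While $|X|\ge 2^{i+1}$: \emph{promote} all edges of $X$ to rank $i+1$, increase $i$ by one, and let $X$ be the rank-$i$ component that now contains $e$.
\item Refine $X$, which we call the \emph{final set} of this call. Then call $\Ins$ on each edge made pending by this refinement, in lexicographic order.
\end{enumerate}
\noindent $\Del(e)$: Let $Q$ be the cluster containing $e$. Refine $Q-e$. Then call $\Ins$ on each edge made pending by this refinement, in lexicographic order.

\medskip
A promotion to rank $i$ involves at least $2^i$ edges, so no rank exceeds $\ell$. The diameter invariant holds whenever a call to $\Ins$ begins, and at the end of every update. Note that a cluster is never demoted, however small it becomes.

\begin{lemma}\label{lem:ranks}
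\begin{enumerate}\itemsep0pt
\item[(a)] Every set $X$ considered by $\Ins$ has diameter $O(\ell R)$.
\item[(b)] There are at most $2t$ calls to $\Ins$, and edges become pending at most $t$ times in total.
\item[(c)] The total size of all sets $X$ considered by $\Ins$ is $O(\ell t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each new value of $X$ consists of the previous one (initially, the edge $e$) and the clusters of a single rank that touch it. Hence the diameter grows by at most $2R$ per rank, which proves (a).

Consider any moment, and let $I$ be the number of calls to $\Ins$ so far. After a call $\Ins(e)$, the rank of $e$ only increases until $e$ is deleted or becomes pending. So the promoted sets have total size at most $\ell I$. A final set of rank $0$ is a single edge. A final set of rank $i\ge1$ has fewer than $2^{i+1}$ edges, and the set promoted just before it had at least $2^i$. Therefore the final sets have total size at most $(2\ell+1)I\le 3\ell I$.

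Fix a final set $X$. Follow the components into which it is broken by refinements and deletions, each until a later call to $\Ins$ absorbs it. Every refinement step is applied to such a descendant of some final set. A step makes at most $\phi\,e(B)$ edges pending, and we charge $\phi$ to each edge spanned by $B$. The size of the component of a charged edge drops by a factor of at least $2$, so an edge is charged at most $\ell$ times on behalf of $X$. Hence the number of times that an edge has become pending is at most $\phi\ell\cdot3\ell I=I/2$. It follows that $I\le t+I/2$, and this gives (b) and (c). In particular, the recursion terminates.
\end{proof}

We next group the clusters into sequences. When $\Del$ replaces a cluster $Q$ by the parts of $Q-e$, we call a largest part, with ties broken by identifiers, the \emph{heir} of $Q$. A \emph{lineage} starts with a part of a final set, or with a part created by $\Del$ that is not an heir. It continues from each cluster to its heir, and ends when its cluster vanishes or is absorbed by $\Ins$.

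\begin{lemma}\label{lem:lineage}
The initial clusters of all lineages have total size $O(\ell^2t)$.
\end{lemma}
\begin{proof}
Fix a final set $X$ and follow its descendants as above. An edge of $X$ enters a new lineage when $X$ is refined. After that it does so only when it falls into a part that is not an heir, and such a part has at most half the size of the cluster it came from. So each edge of $X$ is counted at most $\ell+1$ times, and Lemma~\ref{lem:ranks}(c) applies.
\end{proof}

The ranks, clusters and lineages are deterministic functions of the update sequence. This fact is the basis of the analysis that follows.

\subsection{A distributed implementation with hidden leaders}\label{sec:leaders}

Our protocols are \emph{walks}. In a walk only one message is in transit at any time, and we regard it as a token that moves through the network. The token carries $w$ words across an edge in $O(w)$ steps, by going back and forth. It leaves its recursion stack at the processors that it visits, so it can always retrace its steps. The number of rounds of a walk equals its number of messages.

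Each processor knows the identifiers of its neighbors and the ranks of its edges. It also holds a \emph{label} of $b$ words, which the application controls. Each cluster $Q$ has a distinguished edge, its \emph{seat}. The endpoint of the seat with the smaller identifier is the \emph{leader} of $Q$. The leader stores the edges of $Q$ and the labels of its vertices. The vertices of $Q$ maintain a shortest-path tree of $Q$ rooted at the leader, and both ends of a tree edge know which of them is the parent.

\medskip
\noindent{\bf Labels and queries.~}
A processor $v$ has two operations. $\Pub$ changes the label of $v$. $\Ask$ returns
\[
\bigoplus_{w\in N(v)} f\bigl(w,\mathrm{label}(w)\bigr),
\]
where $\oplus$ is associative and commutative. The query $(f,\oplus)$ is specified by $O(b)$ words, and all values fit in $O(b)$ words.

For either operation the token climbs the tree of each cluster containing $v$, and returns. In $\Pub$ it delivers the new label. In $\Ask$ each leader evaluates the aggregate over the edges of $v$ in its cluster, and $v$ combines the answers. The clusters partition the edges, so the result is correct. Both operations take $O(b\ell R)=O(b\log^4 n)$ messages in the worst case.

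\medskip
\noindent{\bf Three subroutines.~}
The subroutine $\Set(P)$ starts at any vertex of a cluster $P$. It traverses $P$ and picks a uniformly random edge as the seat, using fresh random bits. It then builds a breadth-first tree from the new leader, one layer at a time, and brings every edge and label of $P$ to the leader. This takes $O(bR|P|)$ messages.

As long as the leader of a cluster stays the same, the cluster only loses edges, and we repair its tree as in Even and Shiloach \cite{ES81}. Each vertex has a level, which is a lower bound on its distance from the leader. A vertex that loses its parent resumes a scan of its neighbors in the cluster, looking for one whose level is one less than its own. If the scan is exhausted, the vertex raises its level, restarts the scan, and has the token visit its children, which have now lost their parent. We start a repair only when the remaining cluster has diameter at most $R$, so no level exceeds $R$. Apart from the cost of bringing the token to a vertex whose parent edge was removed, all repairs following $\Set(P)$ take $O(R|P|)$ messages in total. We include them in the cost of that call.

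Finally, a processor that knows a path of length $O(\ell R)$ can send the token on an \emph{errand} to its far end. The token carries the description of the path, so an errand takes $O(\ell^2R^2)=O(\log^8 n)$ messages. An errand uses only edges of the network, and it does not depend on their ranks.

\medskip
\noindent{\bf Insertions.~}
The call $\Ins(e)$ is coordinated by the endpoint of $e$ with the smaller identifier. The token counts and promotes each set $X$ by depth-first search, in $O(|X|)$ steps. The leaders and trees of the absorbed clusters are discarded on the way. The token then brings the edges of the final set $X$ to the coordinator along a breadth-first tree. By Lemma~\ref{lem:ranks}(a) this takes $O(\ell R|X|)$ messages.

The coordinator computes the refinement locally, and carries it out by errands along paths of $X$. First it tells the endpoints of every pending edge that the edge has lost its rank. Next it runs $\Set$ on every part. Last, it starts $\Ins$ on the pending edges, one after the other.

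\medskip
\noindent{\bf Deletions.~}
Suppose that the edge $e=uv$ of cluster $Q$ is deleted. If $e$ is a tree edge, let $u$ be the parent. Otherwise let $u$ be the endpoint with the smaller identifier. In both cases the tree path from $u$ to the leader is intact. Both endpoints erase $e$, and we run two walks in succession.

The first walk goes from $u$ to the leader, which computes the refinement of $Q-e$. It then deals with the component of $Q-e$ that contains it, by errands as above, with one difference. If the heir contains the seat, then the heir keeps its leader, and instead of calling $\Set$ we repair its tree. This takes one errand for each vertex of the heir whose parent edge was deleted or became pending. Every other part, and also an heir that does not contain the seat, undergoes $\Set$. When the pending edges have been inserted, the token returns to $u$.

The required paths are short. Every vertex of $Q-e$ is within distance $R$ of $u$ or of $v$, so each component of $Q-e$ has diameter at most $4R+1$.

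The second walk starts at $v$. It is needed only if $e$ was a bridge of $Q$. The processor $v$ recognizes this case, because it is the only one in which the first walk has neither replaced nor discarded its pointer to $u$. Removing a bridge does not change distances within either side, so no edge is pending. If the side of $v$ has any edges, $v$ runs $\Set$ on it.

\begin{lemma}\label{lem:cost}
For every fixed sequence of $t$ updates, the walks above take $O\bigl(t(\log^8n+b\log^5n)\bigr)$ steps in expectation.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ranks}(c), counting, promoting and collecting the sets $X$ takes $O(\ell^2Rt)$ steps. A refinement that makes $c$ edges pending leaves at most $c+2$ parts, so it requires $O(c+1)$ errands. By Lemma~\ref{lem:ranks}(b) there are $O(t)$ errands altogether, and they take $O(t\log^8 n)$ steps. The reports to the leaders take $O(Rt)$ steps.

It remains to bound the calls to $\Set$. Each call belongs to a lineage, and the lineages do not depend on the random bits. Fix a lineage with initial size $s_0$. Divide it into \emph{epochs}, starting a new epoch whenever the size has dropped to at most half of its value at the start of the current one.

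Consider an epoch with initial size $s$, and let $S$ be its last cluster. Then $|S|>s/2$, and $S$ is contained in every cluster of the epoch. A call to $\Set$ during the epoch therefore picks a seat in $S$ with probability greater than $1/2$, regardless of earlier choices. Once this happens, every later heir in the epoch contains the seat, and there are no further calls. So the expected number of calls in the epoch is at most $2$, each on at most $s$ edges.

Summing over the epochs, the expected total size of the clusters set up in this lineage is at most $4s_0$. By Lemma~\ref{lem:lineage}, the expected cost of all calls to $\Set$ is $O(bR\ell^2t)=O(bt\log^5n)$.
\end{proof}

\subsection{Abrupt deletions}\label{sec:abrupt}

We assumed above that the walk from $v$ starts after the walk from $u$ has ended. The deleted edge is not available for announcing this, and $u$ and $v$ may even be disconnected. The next lemma removes the assumption. We view the random bits of a processor as a private tape, whose current position is part of its state.

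\begin{lemma}\label{lem:abrupt}
Suppose that the deletion of $uv$ is handled by a constant number of walks, run in succession in an order known to $u$ and $v$. Suppose that each walk starts and ends at the same endpoint, does not use $uv$, and affects later walks only through the states of the processors. If these walks take $C$ steps in total, then the same final states can be reached after an abrupt deletion with $O(C+1)$ messages and rounds.
\end{lemma}
\begin{proof}
The two endpoints know a common name for the update. It consists of their identifiers and a serial number, which they agreed on when the edge was inserted. They launch tokens $T_u$ and $T_v$ at the same time. Each token runs the walks of its own endpoint in order, taking one step every two rounds.

When a token first acts at a processor, it \emph{marks} the processor with its own name and the name of the update, and the processor saves its state. The processor also records the edges used by the token, and the edge along which the token last left. Initially $u$ and $v$ are marked by their own tokens. A token that reaches a processor marked by the other token \emph{halts} without acting. If both reach an unmarked processor in the same round, $T_u$ marks it. Thus the two tokens act on disjoint sets of processors, and their actions commute.

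If neither token halts, the outcome is therefore that of the sequential execution, and the cost is $O(C+1)$. Otherwise, let $\tau$ be the round of the first halt. We claim that $\tau=O(C+1)$. At any earlier moment, consider the first walk in the prescribed order that has not ended. Its token is currently executing it. Since actions commute, this partial walk and the walks that precede it form a prefix of the sequential execution. That prefix grows by at least one step every two rounds, which proves the claim.

Recovery is led by $T_u$. If $T_v$ halts, it sends a notice that follows the last-exit edges of $T_u$, one edge per round. Each such edge leads to a later point on the route of $T_u$, which moves at half this speed. So within $O(\tau)$ rounds the notice reaches $T_u$, or the processor at which $T_u$ finished or halted. Recovery begins when $T_u$ halts or when the notice arrives, whichever happens first. A notice that arrives later is ignored.

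Retracing the route of the notice if necessary, $T_u$ reaches a processor marked by $T_v$. It follows the last-exit edges of $T_v$ at full speed, until it stops $T_v$ or finds that $T_v$ has finished or halted. Next it traverses the edges recorded for both tokens and restores all saved states. These edges connect $u$ to $v$, so it also lays down a route of length $O(\tau)$ between them. All of this takes $O(\tau)$ messages and rounds. Finally, $T_u$ performs all the walks in the prescribed order, using the route a constant number of times to pass between $u$ and $v$.
\end{proof}

Lemmas~\ref{lem:cost} and~\ref{lem:abrupt} together give our representation.

\begin{theorem}\label{thm:rep}
An arbitrary network with $b$-word labels can be represented in the $\congest$ model so that $\Pub$ and $\Ask$ take $O(b\log^4n)$ messages and rounds in the worst case, and $\Ask$ always returns the correct answer. For every fixed sequence of edge insertions and abrupt edge deletions, the representation is maintained with $O(\log^8n+b\log^5n)$ expected amortized messages and rounds.
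\end{theorem}

\section{Applications}

Section~\ref{sec:generic} describes a class of algorithms that can run on top of the representation. Section~\ref{sec:basic} treats maximal matching and coloring, and Section~\ref{sec:approx} treats near-maximum matching.

\subsection{A generic paradigm}\label{sec:generic}

A \emph{label algorithm} is a deterministic algorithm that responds to an update of $uv$ by a constant number of walks. Each walk starts and ends at the same endpoint, and the order of the walks is determined by the identifiers of $u$ and $v$. Besides moving along edges of the network, the token may call $\Pub$ and $\Ask$ at the processor where it stands. The algorithm has no other access to the representation. Its \emph{cost} is the amortized number of moves and calls, over a worst-case update sequence.

\begin{lemma}\label{lem:generic}
A label algorithm with $b$-word labels and cost $s$ can be implemented in the $\congest$ model with
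\[
O(\log^8n+b\log^5n+sb\log^4n)
\]
expected amortized messages and rounds, against an adaptive adversary.
\end{lemma}
\begin{proof}
After each update we run the walks of the representation, followed by the walks of the algorithm. After an insertion, the new edge is used to pass control between the endpoints. After a deletion, we apply Lemma~\ref{lem:abrupt} to the entire list of walks.

The answer to $\Ask$ is determined by the network and the labels. Hence the solution seen by the adversary after each update is a deterministic function of the updates so far. Fix the random bits of the adversary. By induction, the whole update sequence is then fixed, independently of the random bits of the processors. So Theorem~\ref{thm:rep} applies.
\end{proof}

\subsection{Maximal matching and coloring}\label{sec:basic}

\noindent{\bf Maximal matching.~}
The label of a vertex says whether it is free. After an insertion, we match the two endpoints if both are free. After the deletion of a matched edge, both endpoints first publish that they are free. Then each in turn, if still free, asks for its free neighbor of smallest identifier. If there is one, the two are matched and publish this. The cost is $O(1)$.

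\medskip
\noindent{\bf Coloring.~}
The label of $v$ is its color, which we keep in $\{1,\dots,\deg(v)+1\}$. If an inserted edge joins two vertices of the same color, we recolor one of them. After a deletion we recolor each endpoint whose color is out of range.

To recolor $v$, start with the interval $\{1,\dots,\deg(v)+1\}$. The number of neighbors with a color in this interval is smaller than its length. Split the interval into two halves, and use $\Ask$ to count the neighbors with a color in each. At least one half has the same property, and we continue with it. After $O(\log n)$ steps we reach a color that no neighbor has. The cost is $O(\log n)$.

\medskip
Applying Lemma~\ref{lem:generic} with $b=1$ gives the following.

\begin{theorem}\label{thm:basic}
In an arbitrary network, a maximal matching (and hence a $2$-approximate vertex cover) and a $(\deg+1)$-coloring can be maintained in the $\congest$ model with $O(\log^8n)$ expected amortized messages and rounds, against an adaptive adversary.
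\end{theorem}

\subsection{Near-maximum matching}\label{sec:approx}

Write $\mu(\cdot)$ for the size of a maximum matching, and fix $\eps\in(0,1)$. In this section the notation $O_\eps$ hides factors that depend only on $\eps$. Let
\[
k=\lceil 2/\eps\rceil,\qquad \gamma=\eps\,2^{-k-3},\qquad q=\lceil4/\gamma\rceil,\qquad \beta=10q^2 .
\]

We maintain a matching $M$ together with $O_\eps(\log n)$ bipartite subgraphs of $G$, each containing $M$. If $M$ is far from maximum in $G$, it will be noticeably smaller than maximum in one of these subgraphs. For each of them we keep a subgraph of constant degree that nearly preserves its matching number, and we look for augmenting paths only there. A change in $M$ may move a vertex to the other side, and so alter $\Omega(n)$ edges of a bipartite subgraph. With our representation this is merely a change of one label.

\subsubsection{Sparse subgraphs of bipartite graphs}

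We use the weighted edge degree constrained subgraphs of Bernstein and Stein \cite{BS15}. For completeness we prove the property that we need.

\begin{lemma}\label{lem:edcs}
Let $B$ be a bipartite graph, and let $H$ be a multiset of its edges. Let $d(v)$ be the degree of $v$ in $H$, counted with multiplicity. Suppose that $d(u)+d(v)\le\beta$ for every $uv\in H$, and $d(u)+d(v)\ge\beta-1$ for every $uv\in B$. Then $\mu(H)\ge(1-1/q)\mu(B)$.
\end{lemma}
\begin{proof}
Give each copy of an edge $uv$ in $H$ the weight $x_{uv}=1/\max\{d(u),d(v)\}$. This is a fractional matching of a bipartite graph, so its total weight is at most $\mu(H)$.

Choose an integer $\theta$ uniformly from $[\beta/2-q,\beta/2+q]$. Let $C$ consist of the left vertices with $d(u)\ge\theta$ and the right vertices with $d(v)\ge\beta-\theta$. By the second assumption, $C$ is a vertex cover of $B$. Summing over copies of edges, with $u$ the left endpoint,
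\[
\mu(B)\le|C|=\sum_{uv\in H}\left(\frac{[u\in C]}{d(u)}+\frac{[v\in C]}{d(v)}\right).
\]
Consider a copy $uv$ in $H$. If $u\in C$, then $d(u)\ge\beta/2-q$ and $d(v)\le\beta/2+q$. Consequently
\[
\frac1{d(u)}\le\frac{\beta+2q}{\beta-2q}\,x_{uv}\le\Bigl(1+\frac1{2q}\Bigr)x_{uv},
\]
and the same holds for $v$ if $v\in C$. Both endpoints lie in $C$ only if $\theta=d(u)$, which has probability less than $1/(2q)$. Taking expectations gives $\mu(B)\le(1+\frac1{2q})^2\mu(H)\le\mu(H)/(1-1/q)$.
\end{proof}

\subsubsection{The algorithm}

Fix a family $\mathcal F$ of functions from identifiers to $\{0,1\}$ with the following property. For any $k+1$ or fewer identifiers, and any prescribed values on them, at least a $2^{-k-2}$ fraction of the functions take these values. By the Chernoff bound and a union bound, $O(k2^k\log n)$ random functions have this property with positive probability. All processors use the same family, say the lexicographically first one of this size. (Explicit families are given in \cite{NN93}.)

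Each $h\in\mathcal F$ divides the vertices into two sides. A free vertex $v$ is on side $h(v)$. For an edge $vw\in M$ with $v<w$, the vertex $v$ is on side $h(v)$ and $w$ is on side $1-h(v)$. Let $B_h$ consist of the edges of $G$ between the two sides. Then $M\subseteq B_h$.

For each $h$ we keep a multiset $H_h$ of edges of $G$, stored at their endpoints, with degrees $d_h(\cdot)$. Initially $M$ and all the $H_h$ are empty. We apply the following rules until none of them applies.
\begin{enumerate}\itemsep0pt
\item[(R1)] If $vw\in H_h$ but $vw\notin B_h$, remove a copy of $vw$ from $H_h$.
\item[(R2)] If $vw\in H_h$ and $d_h(v)+d_h(w)>\beta$, remove a copy of $vw$ from $H_h$.
\item[(R3)] If $vw\in B_h$ and $d_h(v)+d_h(w)\le\beta-2$, add a copy of $vw$ to $H_h$.
\item[(R4)] If $M\cup H_h$ contains an augmenting path for $M$ with at most $q$ edges of $M$, augment along it.
\end{enumerate}
By the condition in (R3), all degrees $d_h(v)$ are less than $\beta$ at all times. A deleted edge is erased from $M$ and from every $H_h$. An edge that leaves $H_h$ is \emph{not} removed from $M$. This is what prevents a feedback loop between $M$ and the subgraphs that depend on it.

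\begin{lemma}\label{lem:approx}
If no rule applies, then $|M|\ge(1-\eps)\mu(G)$.
\end{lemma}
\begin{proof}
Let $\mu=\mu(G)$, and suppose that $|M|<(1-\eps)\mu$. The symmetric difference of $M$ with a maximum matching contains more than $\eps\mu$ vertex-disjoint augmenting paths. At most $|M|/k\le\eps\mu/2$ of them have $k$ or more edges of $M$.

Consider one of the other paths. The sides of its vertices are determined by the values of $h$ on at most $k+1$ vertices, namely its two ends and one endpoint of each matched edge. For a suitable choice of these values the sides alternate, and the path lies in $B_h$. By averaging, some $B_h$ contains at least $2^{-k-2}\cdot\eps\mu/2=\gamma\mu$ of the paths. Hence $\mu(B_h)\ge|M|+\gamma\mu$.

Since (R1)--(R3) do not apply, $H_h$ satisfies the assumptions of Lemma~\ref{lem:edcs} with respect to $B_h$. Since (R4) does not apply, every augmenting path in $M\cup H_h$ has more than $q$ edges of $M$, and so $\mu(H_h)\le\mu(M\cup H_h)\le(1+1/q)|M|$. Therefore
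\[
\mu(B_h)\le\frac{1+1/q}{1-1/q}\,|M|\le|M|+\frac{3\mu}{q}<|M|+\gamma\mu,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
During $t$ updates the rules are applied $O_\eps(t\log n)$ times, whatever the order in which they are applied.
\end{lemma}
\begin{proof}
Rule (R4) increases $|M|$, and $|M|$ decreases only when the adversary deletes a matched edge. So the number of applications of (R4) is the current size of $M$ plus the number of such deletions, which is at most $t$. Hence vertices change their mates $O(qt)$ times in total.

Fix $h$. Call the removal of a copy from $H_h$ \emph{forced} if it is due to (R1) or to the deletion of the edge. A copy belongs to $B_h$ when it is added. So if (R1) removes it, one of its endpoints changed its mate while the copy was present. Each change of mate and each deletion accounts for fewer than $\beta$ copies. Thus there are $O(\beta qt)$ forced removals.

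Consider the potential
\[
\Phi=\Bigl(\beta-\frac32\Bigr)|H_h|-\sum_v\binom{d_h(v)}2 .
\]
With degrees taken before the step, (R3) changes $\Phi$ by $\beta-\frac32-d_h(v)-d_h(w)\ge\frac12$, and (R2) changes it by $d_h(v)+d_h(w)-\beta-\frac12\ge\frac12$. A forced removal decreases $\Phi$ by at most $\beta$. Initially $\Phi=0$, and always $\Phi\le\beta|H_h|\le\beta^2t$. So (R2) and (R3) are applied $O(\beta^2qt)$ times for this $h$. Summing over $\mathcal F$ proves the lemma.
\end{proof}

It remains to cast this process as a label algorithm. The label of $v$ holds its mate, if it has one, and the degrees $d_h(v)$ for all $h\in\mathcal F$. It has $O_\eps(\log n)$ bits, so $b=O_\eps(1)$. The identifier and label of a vertex determine its side in every $B_h$.

An instance of a rule \emph{involves} the vertices of its edge or path. To \emph{check} a vertex $v$, the token looks for an applicable instance involving $v$, breaking ties by identifiers. For each $h$, rule (R3) is tested by one call to $\Ask$. The other rules are tested by exploring the ball of radius $2q+1$ around $v$ in $M\cup H_h$, which has $O_\eps(1)$ edges. A check therefore takes $O_\eps(\log n)$ moves and calls. If an instance is found, the token applies it and publishes the labels that changed. It then checks each of the $O_\eps(1)$ vertices involved, including $v$, recursively.

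After an update, both endpoints first publish their labels, and then both are checked. This makes four walks. Throughout, every applicable instance involves a vertex that is waiting to be checked. Indeed, an instance becomes applicable only when one of its vertices gains or loses an edge of $G$, of $M$ or of some $H_h$, and every such vertex is then scheduled for a check. So no rule applies when the walks end, and Lemma~\ref{lem:approx} gives the approximation guarantee.

By Lemma~\ref{lem:count} there are $O_\eps(t\log n)$ checks, so the algorithm has cost $s=O_\eps(\log^2n)$. Substituting in Lemma~\ref{lem:generic} yields our main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a Las Vegas algorithm in the $\congest$ model that maintains a matching of size at least $(1-\eps)\mu(G)$ in an arbitrary network $G$, under edge insertions and abrupt edge deletions. Against an adaptive adversary, its expected amortized message complexity and update time are
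\[
O(\log^8n)+O_\eps(\log^6n).
\]
\end{theorem}

\appendix
\section{More on Related Work and Open Problems}\label{app}

\noindent{\bf Centralized algorithms.~}
The reduction from maximal matching to edge orientation is due to Neiman and Solomon \cite{NS13}, who also gave a deterministic $O(\sqrt m)$ update time for general graphs. Against an adaptive adversary, the first update time sublinear in $n$ was obtained by Bernstein, Bhattacharya, Kiss and Saranurak \cite{BBKS25}. Chuzhoy, Khanna and Song \cite{CKS26} improved it to $n^{1/2+o(1)}$. Gupta and Peng \cite{GP13} maintain a $(1+\eps)$-approximate matching in $O(\sqrt m/\eps^2)$ time by periodic global rebuilding. Our results bound communication, and they do not improve any centralized running time.

\medskip
\noindent{\bf Earlier ideas that we use.~}
Low-diameter clusters with leaders, and the ball growing of Lemma~\ref{lem:ball}, go back to Awerbuch \cite{Awe85}. Our ranks are a local form of the logarithmic method \cite{BS80}, whose global form underlies dynamic expander decompositions \cite{BBG22}. Centralized dynamic low-diameter decompositions appear in \cite{FG19,CZ20}. Choosing a random root, so that it is likely to stay in the largest piece, is an idea of Roditty and Zwick \cite{RZ08}, and it is also used in \cite{CZ20}. Lemma~\ref{lem:abrupt} follows the principle of optimistic concurrency control \cite{KR81}.

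Bisection for a free color appears in \cite{BCHN18}. Random bipartitions that respect the current matching were used in \cite{McG05,LPP08}, and the local removal of short augmenting paths in \cite{PS16}. The sparse subgraphs of Section~\ref{sec:approx}, and potentials of the kind used in Lemma~\ref{lem:count}, come from the work of Bernstein and Stein \cite{BS15,BS16}.

\medskip
\noindent{\bf Open problems.~}
An adversary that sees the leaders can isolate them one after another, so our analysis gives no deterministic bound. We do not know whether polylogarithmic message complexity is possible deterministically, in the worst case, or with local memory close to the degree.

Maximal independent set \cite{AOSS18,ALS22} also remains open against an adaptive adversary. There the difficulty is to discover the vertices that have lost their last dominating neighbor. A call to $\Ask$ can test any one of them, but it does not reveal which vertices should be tested.

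\end{document}
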